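\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\newcommand{\fra}{{\mathfrak a}}
\newcommand{\frb}{{\mathfrak b}}
\newcommand{\frm}{{\mathfrak m}}

\title{Test ideals via colon ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 13A35; Secondary: 14B05}

\begin{document}

\begin{abstract}
Musta\c t\u a and Yoshida proved that if a regular ring of
characteristic $p$ is finite and free over its subring of $p$th powers,
then all its ideals are generalized test ideals. We deduce this theorem,
and its version for primary ideals, directly from the definition of
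tight closure for pairs. The only result we use is Krull's Intersection
Theorem. The argument also applies to strongly $F$-regular rings,
answering a question of Takagi.
\end{abstract}

\maketitle

\section{Introduction}

Multiplier ideals measure the singularities of pairs in characteristic
zero (see \cite{Laz}). They form a rather special class of ideals: they
are integrally closed, and their syzygies are subject to further
constraints \cite{LL}. Their counterparts in characteristic $p$ are the
generalized test ideals $\tau(\fra^t)$, which Hara and Yoshida \cite{HY}
defined by means of a tight closure operation $J\mapsto J^{*\fra^t}$.
Although the two theories have many formal properties in common,
Musta\c t\u a and Yoshida \cite{MY} discovered that being a test ideal
is no restriction at all. The purpose of this note is to give a simpler
proof of their theorem.

\begin{thm}\label{thm1}
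Let $R$ be a reduced Noetherian ring of characteristic $p>0$ that is
free over $R^p$. Then each ideal $I$ of $R$ has the form $\tau(f^c)$,
with $f\in R$ and $c>0$.
\end{thm}

In \cite{MY} the ring is regular and of finite rank over $R^p$. We do
not need the rank to be finite, so that polynomial rings over arbitrary
fields, which require a separate argument in \cite[Remark~3.6]{MY}, are
included. We also obtain the second half of the result in \cite{MY}: if
$I$ is primary to a maximal ideal $\frm$, then it is the test ideal of
an $\frm$-primary ideal.

The proof in \cite{MY}, the only one that we are aware of, is a
computation with the description of test ideals by Frobenius roots due
to Blickle, Musta\c t\u a and Smith. The computation is short, especially
in view of \cite[Lemma~2.1]{BMS2}. However, it rests on the agreement of
this description with the definition \cite[Proposition~2.22]{BMS1},
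which is proved using localization, the Frobenius action on local
cohomology, and Matlis duality. The $\frm$-primary case requires three
more results: Takagi's Summation Theorem \cite{Ta}, the right continuity
of $\tau(f^t)$ in $t$, and the formula for the test ideals of $\frm$.

We use none of these. We keep the element $f$ of Musta\c t\u a and
Yoshida, but we compute its tight closure operation instead of its test
ideal. Comparing coefficients in a basis shows that
\begin{equation}\label{colon}
J^{*f^c}=(J:I)\quad\text{for every ideal }J.
\end{equation}
The definition of the test ideal then reads
$\tau(f^c)=\bigcap_J\,(J:(J:I))$, and this is $I$, as one sees by taking
$J=I$. The $\frm$-primary case follows from the same computation and the
pigeonhole principle. Furthermore, the argument carries over to strongly
$F$-regular rings, which answers a question of Takagi
\cite[Question~3.7]{MY}.

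In \S 2 we recall the definitions and prove the one lemma that we need.
The proof of Theorem~\ref{thm1} and of its $\frm$-primary version is in
\S 3. The extension to singular rings, on which nothing else depends,
is given in \S 4.

\section{Preliminaries}

Throughout, $R$ is a reduced Noetherian ring of characteristic $p>0$,
and $R^{\circ}$ is its set of nonzerodivisors. The letters $q$, $r$, $s$
stand for powers of $p$. We write $R^q$ for the subring of $q$th powers,
and $J^{[q]}$ for the ideal generated by the $q$th powers of the
elements of an ideal $J$.

\begin{defn}[\cite{HY}; see {\cite[Definition~2.1]{MY}}]\label{def}
Let $\fra$ and $J$ be ideals, and let $t>0$. An element $z\in R$ lies in
$J^{*\fra^t}$ if, for some $d\in R^{\circ}$, we have
\[
dz^q\fra^{\lceil tq\rceil}\subseteq J^{[q]}\quad\text{for all }q\gg0.
\]
The \emph{test ideal} is $\tau(\fra^t)=\bigcap_J\,(J:J^{*\fra^t})$, the
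intersection being over all ideals $J$ of $R$. If $\fra=(f)$, we write
$f^t$ for $\fra^t$.
\end{defn}

We use these formulas for every $\fra$, whether or not it meets
$R^{\circ}$. This is needed in Theorem~\ref{thm1} already for $I=0$
(see also Remark~\ref{conventions}).

Suppose now that $R$ is free over $R^p$, of rank $N\leq\infty$. Since
Frobenius gives an isomorphism $R\simeq R^p$, it follows by induction
that $R$ is free of rank $N^e$ over $R^{p^e}$. Given a basis $(g_i)$ of
$R$ over $R^q$, each $h\in R$ has a unique expression
$h=\sum_ih_i^qg_i$ with $h_i\in R$, almost all zero. Following
\cite{AMBL} and \cite{BMS1}, we denote by $h^{[1/q]}$ the ideal generated
by the $h_i$.

The next lemma is well known. For 1), compare
\cite[Proposition~2.5]{BMS1}; the proof of 2) is essentially Hochster
and Huneke's proof that the ideals of a regular ring are tightly closed
\cite{HH2}. We use Krull's Intersection Theorem in the following form
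\cite[Theorem~10.17]{AM}: if $K$ is an ideal and $h\in\bigcap_mK^m$,
then $h\in hK$.

\begin{lem}\label{key}
Suppose that $R$ is free over $R^p$, and let $h\in R$.
\begin{enumerate}
\item[1)] For every $z\in R$ and every ideal $J$, we have
$hz^q\in J^{[q]}$ if and only if $z\cdot h^{[1/q]}\subseteq J$.
\item[2)] We have $h\in h\cdot h^{[1/q]}$ for $q\gg0$. In particular, if
$h\in R^{\circ}$, then $h^{[1/q]}=R$ for $q\gg0$.
\end{enumerate}
\end{lem}

\begin{proof}
The elements of $J^{[q]}$ are the sums $\sum_ib_i^qg_i$ with all
$b_i\in J$. Since $hz^q=\sum_i(zh_i)^qg_i$, we get 1).

Taking $z=1$, we see that $h^{[1/q]}$ is the smallest ideal $J$ with
$h\in J^{[q]}$. These ideals therefore increase with $q$, and so they are
equal to a fixed ideal $K$ for $q\gg0$. Then $h\in K^{[q]}$ for $q\gg0$,
hence $h\in\bigcap_mK^m$, and Krull's theorem gives $h\in hK$.
\end{proof}

\section{Every ideal is a test ideal when $R$ is free over $R^p$}

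We prove Theorem~\ref{thm1} in the following more complete form, which
contains \cite[Theorem~3.1]{MY}.

\begin{thm}\label{thm2}
Suppose that $R$ is free over $R^p$, and let $I$ be an ideal of $R$.
\begin{enumerate}
\item[1)] We have $I=\tau(f^c)$ for some $f\in R$ and $c>0$.
\item[2)] We have $I=\tau(\frb^{c'})$ for some $c'>0$ and some ideal
$\frb$ with the same radical as $I$. In particular, if $I$ is primary to
a maximal ideal $\frm$, then so is $\frb$.
\end{enumerate}
\end{thm}

Choose generators $a_1,\ldots,a_n$ of $I$, and $q$ such that $R$ has
rank at least $n$ over $R^q$. This is clearly possible if $N>1$. If
$N=1$, we may take $n=1$: in this case the Frobenius map $F$ is an
automorphism, and since the chain $I\subseteq F^{-1}(I)\subseteq\cdots$
stabilizes, we have $I=F(I)\subseteq I^2$, so that $I$ is generated by an
idempotent. As in \cite[Proposition~3.2]{MY}, let $g_1,\ldots,g_n$ be
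part of a basis of $R$ over $R^q$, and put $f=\sum_{i=1}^na_i^qg_i$. All
that we will use about this element is that
\begin{equation}\label{f}
f\in I^{[q]}\qquad\text{and}\qquad f^{[1/q]}=I.
\end{equation}

\begin{prop}\label{principal}
For every ideal $J$ we have $J^{*f^{1/q}}=(J:I)$. Consequently,
$\tau(f^{1/q})=I$.
\end{prop}

\begin{proof}
Writing the large powers of $p$ as $qs$, we see that $z\in J^{*f^{1/q}}$
if and only if there is $d\in R^{\circ}$ such that
\[
d\,(fz^q)^s\in (J^{[q]})^{[s]}\quad\text{for all }s\gg0.
\]
If $zI\subseteq J$, then $fz^q\in J^{[q]}$, so this holds with $d=1$.
Conversely, suppose that it holds. Since $d^{[1/s]}=R$ for $s\gg0$,
Lemma~\ref{key} gives first $fz^q\in J^{[q]}$, and then
$zI=z\cdot f^{[1/q]}\subseteq J$.

For the last assertion, note that $I\subseteq(J:(J:I))$ for every $J$,
with equality for $J=I$.
\end{proof}

This proves Theorem~\ref{thm1}. For the second part of
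Theorem~\ref{thm2}, we add to $(f)$ a high power of $I$ and slightly
increase the exponent. A perturbation of this kind is used in
\cite[Proposition~3.3]{MY}, and our way of removing the extra factor of
$f$ is similar to that in the proof of \cite[Proposition~2.14]{BMS1}.

\begin{prop}\label{primary}
Using Lemma~\ref{key}, choose $r$ with $f\in f\cdot f^{[1/r]}$, and put
\[
\frb=(f)+I^{nqr},\qquad c'=\frac{r+1}{qr}.
\]
Then $\frb$ and $I$ have the same radical, and $\tau(\frb^{c'})=I$.
\end{prop}

\begin{proof}
The radicals agree because $I^{nqr}\subseteq\frb\subseteq I$. As before,
it is enough to show that $J^{*\frb^{c'}}=(J:I)$ for every $J$. We write
the large powers of $p$ as $qrs$, so that the relevant power of $\frb$ is
$\frb^{(r+1)s}$. Since $f\in I^{[q]}$ and $I$ has $n$ generators, the
pigeonhole principle gives
\[
\frb^{(r+1)s}\subseteq(f^{rs})+I^{nqrs}\subseteq I^{[qrs]}.
\]
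Hence $zI\subseteq J$ implies $z^{qrs}\frb^{(r+1)s}\subseteq J^{[qrs]}$,
and so $z\in J^{*\frb^{c'}}$.

Conversely, let $z\in J^{*\frb^{c'}}$. As $f\in\frb$, there is
$d\in R^{\circ}$ such that
\[
d\,\bigl(f\,(fz^q)^r\bigr)^s\in(J^{[qr]})^{[s]}
\quad\text{for all }s\gg0.
\]
Three applications of Lemma~\ref{key} give, in turn,
\[
f\,(fz^q)^r\in(J^{[q]})^{[r]},\qquad
fz^q\in fz^q\cdot f^{[1/r]}\subseteq J^{[q]},\qquad
zI\subseteq J.
\]
This completes the proof of the proposition, and that of
Theorem~\ref{thm2}.
\end{proof}

\begin{exam}
For $I=(x,y^2,z^2)\subseteq\mathbb F_2[[x,y,z]]$, the choice $q=2$ and
$(g_1,g_2,g_3)=(1,y,z)$ gives the polynomial $f=x^2+y^5+z^5$ studied in
\cite{MY}. Since $f^{[1/4]}$ is the unit ideal, we may take $r=4$, and we
get
\[
I=\tau(f^{1/2})=\tau\bigl(((f)+I^{24})^{5/8}\bigr).
\]
The exponent does have to be increased: by \cite[Example~4.3]{MY}, if
$\fra$ is an $(x,y,z)$-primary ideal containing $f$, then
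$\tau(\fra^{1/2})$ is the unit ideal.
\end{exam}

\begin{remark}\label{conventions}
If $I$ meets $R^{\circ}$, then $f\in R^{\circ}$, so that both of our
pairs satisfy the usual requirement $\fra\cap R^{\circ}\neq\emptyset$.
Indeed, if $fz=0$, then $zI=0$ by Lemma~\ref{key}, hence $z=0$.

Note also that in \cite{BMS1} the ideal $\tau(\fra^t)$ is defined, in
effect, as the smallest $J$ such that
$\fra^{\lceil ts\rceil}\subseteq J^{[s]}$ for all $s\gg0$. The two proofs
above, read with $z=d=1$, show that for our pairs this condition is
equivalent to $I\subseteq J$. They thus establish Theorem~\ref{thm2} for
either definition, without any comparison between the two.
\end{remark}

\section{The strongly $F$-regular case}

Recall that $R$ is \emph{strongly $F$-regular} if $R^{1/p}$ is a finitely
generated $R$-module and if, for every $d\in R^{\circ}$, there are $s$
and an $R$-linear map $\theta\colon R^{1/s}\to R$ with
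$\theta(d^{1/s})=1$. We use two basic facts from \cite[\S 3]{HH1}: such a
map then exists for all $s\gg0$, and $R$ is a finite product of normal,
strongly $F$-regular domains.

\begin{thm}\label{thm3}
Both assertions of Theorem~\ref{thm2} hold for every ideal of a strongly
$F$-regular ring $R$.
\end{thm}

\begin{proof}
We now define $h^{[1/q]}$ to be the ideal
\[
h^{[1/q]}=\{\phi(h^{1/q})\mid\phi\in\Hom_R(R^{1/q},R)\}.
\]
The proofs of Propositions~\ref{principal} and \ref{primary} use only the
forward implication in Lemma~\ref{key}~1), assertion 2) of that lemma,
and (\ref{f}). The implication still holds: if $hz^q\in J^{[q]}$, then
$zh^{1/q}\in JR^{1/q}$, and we apply $\phi$. Assertion 2) can be checked
on each factor of $R$, where either $h=0$, or $h^{[1/q]}$ is the unit
ideal for $q\gg0$.

It is thus enough to find, for every $q\gg0$, an element $f$ that
satisfies (\ref{f}). Here too we may work on one factor, so we assume
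that $R$ is a normal domain, with fraction field $L$. If $R$ is a field,
we take $f=0$ or $f=1$. Otherwise, let $x\in R$ be a uniformizer at a
prime of height one. Write $I=(a_1,\ldots,a_n)$, and fix a power
$q_0\geq n$ of $p$. The elements $x,x^2,\ldots,x^n$ have distinct
valuations modulo $q_0$, hence they are linearly independent over
$L^{q_0}$. We therefore have $L$-linear maps
$\psi_i\colon L^{1/q_0}\to L$ with $\psi_i(x^{j/q_0})=\delta_{ij}$ for
$1\leq i,j\leq n$. Since $R^{1/q_0}$ is finitely generated over $R$,
there is $d\in R^{\circ}$ such that $d\psi_i(R^{1/q_0})\subseteq R$ for
all $i$.

Given $s\gg0$, choose an $R$-linear map $\theta\colon R^{1/s}\to R$ with
$\theta(d^{1/s})=1$, and put $q=q_0s$. The maps
\[
\phi_i\colon R^{1/q}\to R,\qquad
\phi_i(u)=\theta\bigl((d\psi_i(u^s))^{1/s}\bigr),
\]
are $R$-linear, and $\phi_i(x^{j/q})=\delta_{ij}$. If
$f=\sum_{j=1}^na_j^qx^j$, then $\phi_i(f^{1/q})=a_i$, hence
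$I\subseteq f^{[1/q]}$. Since $f\in I^{[q]}$, the opposite inclusion
holds as well, and we get (\ref{f}).
\end{proof}

The device of clearing denominators in a generic basis and then composing
with a splitting is standard. It is used in \cite[\S 1.1]{Aj} for a
related purpose, namely to construct a single map whose image contains
prescribed generators of a test ideal.

\begin{remark}
Some hypothesis of $F$-regularity is necessary. The ordinary tight
closure $J^*$ is contained in every $J^{*\fra^t}$. Hence if the unit
ideal is a test ideal, then $J^*=J$ for all $J$, that is, $R$ is weakly
$F$-regular. Since nilpotent elements lie in $0^*$, this also shows that
reducedness cannot be omitted from Theorem~\ref{thm1}.
\end{remark}

\begin{thebibliography}{AMBL}

\bibitem[Aj]{Aj}
R.~Ajit, \emph{Test ideals can be computed by boundaries}, with an
appendix joint with D.~Apsley, preprint (2026), arXiv:2610.38163.

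\bibitem[AMBL]{AMBL}
J.~\`Alvarez-Montaner, M.~Blickle and G.~Lyubeznik, \emph{Generators of
$D$-modules in positive characteristic}, Math. Res. Lett. \textbf{12}
(2005), 459--473.

\bibitem[AM]{AM}
M.~F.~Atiyah and I.~G.~Macdonald, \emph{Introduction to commutative
algebra}, Addison-Wesley, 1969.

\bibitem[BMS1]{BMS1}
M.~Blickle, M.~Musta\c t\u a and K.~E.~Smith, \emph{Discreteness and
rationality of $F$-thresholds}, Michigan Math. J. \textbf{57} (2008),
43--61.

\bibitem[BMS2]{BMS2}
M.~Blickle, M.~Musta\c t\u a and K.~E.~Smith, \emph{$F$-thresholds of
hypersurfaces}, Trans. Amer. Math. Soc. \textbf{361} (2009), 6549--6565.

\bibitem[HY]{HY}
N.~Hara and K.~Yoshida, \emph{A generalization of tight closure and
multiplier ideals}, Trans. Amer. Math. Soc. \textbf{355} (2003),
3143--3174.

\bibitem[HH1]{HH1}
M.~Hochster and C.~Huneke, \emph{Tight closure and strong
$F$-regularity}, M\'em. Soc. Math. France \textbf{38} (1989), 119--133.

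\bibitem[HH2]{HH2}
M.~Hochster and C.~Huneke, \emph{Tight closure, invariant theory, and the
Brian\c con--Skoda theorem}, J. Amer. Math. Soc. \textbf{3} (1990),
31--116.

\bibitem[Laz]{Laz}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer,
2004.

\bibitem[LL]{LL}
R.~Lazarsfeld and K.~Lee, \emph{Local syzygies of multiplier ideals},
Invent. Math. \textbf{167} (2007), 409--418.

\bibitem[MY]{MY}
M.~Musta\c t\u a and K.~Yoshida, \emph{Test ideals vs. multiplier
ideals}, Nagoya Math. J. \textbf{193} (2009), 111--128. Numbering as in
arXiv:0706.1124.

\bibitem[Ta]{Ta}
S.~Takagi, \emph{Formulas for multiplier ideals on singular varieties},
Amer. J. Math. \textbf{128} (2006), 1345--1362.

\end{thebibliography}

\end{document}
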